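# A direct solution of the non-linear Plateau problem in non-positively curved manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a new proof of Smith's existence theorem for hypersurfaces of prescribed special Lagrangian curvature and prescribed boundary. We apply the Perron method to the distance function of the hypersurface, and need no Dirichlet problem, degree theory or compactness theorem for immersions.

## 1 - Introduction.

In this paper we give a simpler proof of Smith's theorem [12] on the Plateau problem for special Lagrangian curvature. This curvature, $R_\theta$, was introduced in [13]. It is defined for locally strictly convex hypersurfaces and depends on an angle $\theta$. If $K_e$ and $H$ denote the product and the sum of the principal curvatures, its most familiar cases are:

(i) $R_{\pi/2}=K_e^{1/2}$, for surfaces in $3$-manifolds; and

(ii) $R_\pi=(K_e/H)^{1/2}$, for hypersurfaces in $4$-manifolds.

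**Theorem 1.1**

*Let $M^{n+1}$, $n\geq2$, be a complete Riemannian manifold of non-positive sectional curvature, let $\phi:M\to]0,\infty[$ be smooth, and let $\theta\in[(n-1)\pi/2,n\pi/2[$. Suppose that $N$ is a compact, locally convex immersed hypersurface, each component of which has non-empty boundary, and that $R_\theta(N)\geq\phi$ in the weak sense at every point. Then there is a compact, locally convex immersed hypersurface $\hat N$ such that:*

*(i) $\hat N$ is smooth in its interior and $C^{0,1}$ up to its boundary;*

*(ii) $\partial\hat N=\partial N$, and $N$ bounds $\hat N$;*

*(iii) $R_\theta(\hat N)=\phi$ throughout the interior; and*

*(iv) $\hat N$ is isotopic to $N$ through locally convex immersions which fix the boundary.*

*Remark:* The terminology is that of [12], and is recalled in Sections 2 and 3.

*Remark:* That $n\geq2$ and $\partial N\neq\emptyset$ are left implicit in the statement of [12], and are used in its Section 4. For $\theta=(n-1)\pi/2$, [12] also assumes a uniform positive lower bound for the shape operator of $N$. We need neither this bound nor smoothness of $\partial N$.

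The proof in [12] follows the Perron method of Guan and Spruck [6] and Trudinger and Wang [17]. It requires the solution of a local Dirichlet problem ([14], [15]), a compactness lemma for convex immersions, and the compactness theorem of [13]. The angle $(n-1)\pi/2$ requires a further limit, together with the boundary compactness lemma of [15]. The later paper [16] uses a priori estimates and degree theory to treat more general curvature functions, for smooth, strict barriers with generic boundary in Hadamard manifolds.

We take as unknown the distance function $d$ on the exterior of the hypersurface. Such functions are convex and locally uniformly $C^{1,1}$, so their increasing limits exist, whether or not the hypersurfaces degenerate. There is thus a maximal subsolution, and two observations show that it solves the problem for every $\theta$ at once.

(i) Near a point with a strictly convex support, the exterior is the complement of a convex set (Section 5). The reason is that any three closed hemispheres of $S^n$ intersect. This lets us cut off caps, and also describes the solution near its boundary.

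(ii) The level sets of $d$ satisfy a uniformly elliptic special Lagrangian equation whose set of subsolutions is convex (Section 4). They are therefore smooth, and Hopf's lemma then excludes degeneration.

The first observation is a variant of van Heijenoort's theorem on convex caps [7]. The second adapts the scheme of Chen, Shankar and Yuan [3], with passage to a parallel hypersurface replacing the rotation used there and in [18]. Parallel surfaces are used for this equation by Qiu and Tao [10], and the uniform ellipticity of the problem in the unit tangent bundle goes back to Labourie [8] and Smith [13]. The computation in Section 7 is of the kind used for constant rank theorems [2] and for the Jacobi inequality of Qiu and Zhou [11]. A Perron method based on weak subsolutions appears, in Euclidean space, in the work [4] of Clarke and Smith.

Sections 2 and 3 contain the definitions and the quoted results. Sections 4 and 5 establish the two observations. Section 6 constructs the maximal subsolution, Section 7 proves its regularity, and Section 8 proves Theorem 1.1.

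## 2 - Special Lagrangian Curvature.

For a real symmetric $n\times n$ matrix $A$ with eigenvalues $a_1,\dots,a_n$, define
$$\Theta(A)=\sum_j\operatorname{arccot}(a_j),$$
where $\operatorname{arccot}$ takes values in $]0,\pi[$. We identify scalars with multiples of the identity. Then $\Theta$ is a smooth, strictly decreasing branch of $\arg\det(A+i)$. If $A$ is diagonal and $f_j=(1+a_j^2)^{-1}$, then
$$D\Theta(Q)=-\sum_jf_jQ_{jj},\qquad D^2\Theta(Q,Q)=\sum_{j,k}f_jf_k(a_j+a_k)Q_{jk}^2.\tag{2.1}$$

For positive definite $A$, $R_\theta(A)$ is the number $r>0$ such that $\sum_j\arctan(a_j/r)=\theta$. The **special Lagrangian curvature** of a hypersurface is $R_\theta$ of its shape operator. Set $\alpha=n\pi/2-\theta\in]0,\pi/2]$. The equation $R_\theta(A)=\phi(x)$ then reads $\Theta(A/\phi(x))=\alpha$, and $R_\theta(A)\geq\phi(x)$ means that $A$ lies in
$$\mathcal C_x=\{A\ :\ \Theta(A/\phi(x))\leq\alpha\}.$$
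Every element of $\mathcal C_x$ is positive definite.

Besides Schauder theory and Hopf's lemma (see [5]), we quote two analytic results.

**Lemma 2.1** (Yuan [18], Lemma 2.1)

*For $0<\beta\leq\pi$, the set of symmetric matrices with $\Theta\leq\beta$ is convex.*

**Theorem 2.2** (Evans, Krylov, Caffarelli)

*Suppose that $w\in C^{1,1}$ satisfies $\inf_Q(a_Q^{jk}w_{jk}-g_Q)=0$ almost everywhere in a ball, where the $a_Q$ are uniformly elliptic, and the $a_Q$ and $g_Q$ are uniformly bounded and uniformly Lipschitz. Then $w$ is locally $C^{2,\epsilon}$ for some $\epsilon>0$.*

Indeed, $w$ is a viscosity solution by [9], so Theorems 6.6 and 8.1 of [1] apply.

## 3 - Locally Convex Hypersurfaces and their Ends.

We identify small balls in $M$ with balls in its universal cover $\tilde M$. The distance $d_K$ to a closed convex set $K\subseteq\tilde M$ is convex, and the nearest point projection is $1$-Lipschitz. We often use the fact that a continuous, non-negative function which is convex where it is positive is convex.

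A **locally convex hypersurface** is a topological $n$-manifold $N$, possibly with boundary, mapped into $M$ so that a neighbourhood of each point embeds in the boundary of a convex body $K^0$. We call $K^0$ a **chart**, and write $N^\circ$ for the interior of $N$.

We say that $R_\theta(N)\geq\phi$ **in the weak sense** at $p$ if every supporting normal at $p$ is the outward normal of a smooth hypersurface $T$ through $p$, with shape operator in $\mathcal C_p$, which has a neighbourhood of $p$ in $N$ on its inner side. On $\partial N$ we use this for only one normal at each point.

The half-geodesics leaving $N^\circ$ along supporting normals fill out the **end** of $N$, which in a chart is a subset of $\tilde M$. Along the boundary, the end may be completed by half-geodesics leaving $\partial N$ along supporting normals (in [12] these are supplied by a collar). A subset of the end is **semi-convex** if it contains every geodesic segment of the end whose extremities it contains. We say that $N$ **bounds** $\hat N$ if $N$ is the outer boundary of a compact, semi-convex subset of the end of $\hat N$ which contains $\hat N$.

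From now on $N$ is as in Theorem 1.1, and we may suppose it connected. Since the hypersurfaces $T$ are strictly convex:

$(*)$ *each $p\in N$ has a compact neighbourhood $N_p$ and a unit vector $e$ such that no short geodesic leaving $p$ in a direction $v$ with $\langle v,e\rangle\geq0$ meets $N_p$ again. For $p\in N^\circ$, any supporting normal may be taken for $e$.*

Let $E_0$ be the union of the open half-geodesics leaving $N^\circ$ along supporting normals. It is a connected manifold with a local isometry $I:E_0\to M$, and the distance $d_0$ to $N$ along these half-geodesics is convex. Let $\lambda$ be the intrinsic distance in $N$ to $\partial N$, extended to $E_0$ so as to be constant on each half-geodesic.

A **generalised end** consists of a Riemannian manifold $E$ containing $E_0$ as an open subset, a local isometry $I:E\to M$ extending that of $E_0$, and a convex $C^1$ function $d:E\to]0,\infty[$ with $|\nabla d|=1$. Writing $W=E\setminus E_0$, and setting $d_0=0$ on $W$, we require that:

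(E1) $d_0$ is continuous, hence convex, on $E$, and $d$ is bounded on $W$;

(E2) $d_0\leq d\leq d_0+\lambda$ and $\langle\nabla d,\nabla d_0\rangle\geq0$ on $E_0$; and

(E3) for all $a>0$, the points of $W\cup\{\lambda\geq a\}$ at which $a\leq d\leq1/a$ form a compact set.

One should think of $d$ as the distance to a possibly degenerate hypersurface spanning $\partial N$, and of $W$ as the region between this hypersurface and $N$. The maximal integral curves of $\nabla d$ are geodesics, since $d$ is $1$-Lipschitz. We call them **rays**, and parametrise them by $d$.

**Proposition 3.1**

*(i) $d$ is locally $C^{1,1}$, with bounds depending only on the metric of $E$.*

*(ii) Every ray extends forwards indefinitely and enters $E_0$. A ray through a point of $W$ extends backwards inside $W$ until $d=0$.*

*(iii) $d$ extends continuously to $N$, where $d\leq\lambda$. $W$ is a manifold with boundary $\{q\in N:d(q)>0\}$, and coincides with a chart of $N$ near each point of this boundary.*

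**Proof:** (i) $d$ is convex. Up to a constant, it is also touched from above at each point by the distance to any earlier point of the same ray.

(ii) $d-d_0$ is non-decreasing along rays. If it is positive at some point, then (E2) bounds $\lambda$ below from then on, and (E3) applies. If it vanishes at some point, then $\nabla d=\nabla d_0$ there, and the ray is one of the half-geodesics of $E_0$. Rays leave $W$ because $d$ is bounded there. The last assertion follows from (E3), since $d_0$ is non-decreasing along rays.

(iii) The extension exists because $d$ is $1$-Lipschitz and satisfies (E2). By (E3), each $q\in N$ with $d(q)>0$ defines a frontier point of $E_0$ in $E$, and by (E1) every frontier point arises in this way. Near $q$, the set $W=\{d_0=0\}$ is convex, lies in the chart $K^0$, and contains $\partial K^0$. By $(*)$, every point of $K^0$ near $q$ lies on a short chord of $\partial K^0$, and so $W=K^0$ near $q$. □

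In particular, $E$ is connected. To keep away from the lateral boundary of $E_0$, we use the $1$-Lipschitz function
$$\delta(y)=\inf_{z\in E_0}\big(\operatorname{dist}_E(y,z)+\lambda(z)\big).$$
Since $\delta\leq\lambda$ on $E_0$, (E3) shows that
$$\{a\leq d\leq1/a,\ \delta\geq a\}\text{ is compact for all }a>0.\tag{3.1}$$

If a ray $\gamma$ is defined on all of $]0,\infty[$, its **foot** is the limit of $I(\gamma(t))$ as $t\to0$, and $\delta(\gamma)$ is the limit of $\delta(\gamma(t))$. We call $\gamma$ **free** if $\delta(\gamma)>0$. By (3.1), a ray is free exactly when it meets $\{d<\delta\}$. The free rays form a Lipschitz $n$-manifold $P$, locally identified with level sets of $d$, and the sets $\{\delta(\gamma)\geq a\}$ are compact.

**Lemma 3.2**

*On every component of $P$, the infimum of $\delta(\gamma)$ is zero. In particular, no component is compact.*

**Proof:** If $\delta(\gamma)\geq a>0$ on some component, then this component is compact. Its rays fill an open and closed subset of $E$, hence all of $E$. Thus $d+\delta\geq a$ everywhere, which is false near $\partial N$. □

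## 4 - Parallel Hypersurfaces.

Let $y=\gamma(t)$ be a point of a free ray with foot $x$, and write $\phi$ for $\phi(x)$. The normal Jacobi fields along $\gamma$ satisfy
$$J'(0)=bJ(t)-mJ(0),\qquad J'(t)=cJ(t)-b^*J(0).\tag{4.1}$$
Here $b$ is invertible, $c$ is the normal Hessian at $y$ of the distance from $x$, and $m\geq1/t$ is the normal Hessian at $x$ of the distance from $y$. These operators depend smoothly on $t$ and $\gamma'(t)$.

To a symmetric operator $X$ on $\gamma'(t)^\perp$ we associate
$$Y=(b^*)^{-1}(c-X)b^{-1}.$$
If $J'(t)=XJ(t)$, then (4.1) gives
$$J(0)=YbJ(t),\tag{4.2}$$
and also $J'(0)=(Y^{-1}-m)J(0)$ when $Y>0$. Thus a hypersurface through $y$ with shape operator $X<c$ is parallel, at distance $t$, to a hypersurface through $x$ with shape operator $A=Y^{-1}-m$.

Write $(m-i\phi)^{-1}=m_1+im_2$, so that $m_2>0$, and define
$$\Lambda=m_2^{-1/2}(m_1-Y)m_2^{-1/2},\qquad\omega=\Theta(\Lambda)-\Theta(m/\phi).$$
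Then $\Lambda$ is an increasing *affine* function of $X$, and $\omega$ is smooth even where $Y$ is singular.

**Lemma 4.1**

*If $Y=(A+m)^{-1}>0$, then $\omega=\Theta(A/\phi)$.*

**Proof:** We have
$$\Lambda+i=m_2^{-1/2}\,Y(A+i\phi)(m-i\phi)^{-1}\,m_2^{-1/2}.$$
Taking arguments of determinants gives the identity modulo $2\pi$. Both sides are continuous for $Y>0$, and both tend to $0$ as $Y\to0$. □

At a point $y$ where $d$ is twice differentiable, we take $X$ to be the Hessian of $d$ on $\nabla d^\perp$, and write $\omega(y)$ for the resulting value. By the proof of Proposition 3.1(i), $X\leq c$, and so $Y\geq0$.

Let $F$ be the open set where $d<\delta$ and $\Theta(m/\phi)<\pi/2$. Since $m\geq1/t$, it contains an initial segment of every free ray. In $F$, the inequality $\omega\leq\alpha$ reads
$$\Theta(\Lambda)\leq\beta,\qquad\text{where }\beta=\alpha+\Theta(m/\phi)<\pi.\tag{4.3}$$
By Lemma 2.1, this is a convex condition on $X$.

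Let $T$ be a smooth hypersurface through $x$ with outward normal $\gamma'(0)$. We say that $T$ **supports** $\gamma$ if, in some ball about $x$, the open outer side of $T$ has a continuous lift to $E$ containing an initial segment of $\gamma$. We call $\gamma$ **admissible** if, for all $\eta>0$, it is supported by a hypersurface whose shape operator $A$ at $x$ satisfies $A+\eta\in\mathcal C_x$.

**Lemma 4.2**

*Suppose that $d$ is twice differentiable at $y=\gamma(t)\in F$. Then $\gamma$ is admissible if and only if $\omega(y)\leq\alpha$. If $\omega(y)<\alpha$, then $\gamma$ is supported by a hypersurface with $\Theta(A/\phi)<\alpha$.*

**Proof:** Suppose that $T$ supports $\gamma$ and that $A+\eta\in\mathcal C_x$, with $\eta$ small. Since $A>-m$, the signed distance $d_T$ to $T$ is smooth along $\gamma([0,t])$. Rays close to $\gamma$, followed backwards, must reach $T$ by the time $d$ vanishes. Hence $d\geq d_T$ near $y$, with equality at $y$, and so $Y\leq(A+m)^{-1}$. Lemma 4.1 gives $\omega(y)\leq\Theta(A/\phi)\leq\alpha+n\eta/\phi$, and we let $\eta\to0$.

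Conversely, let $T'$ be a hypersurface through $y$, normal to $\gamma$, with shape operator $X-\epsilon b^*b<c$. Near $y$, we have $d\geq t$ and $\delta>t$ on $T'$. By (3.1), the inward normal geodesics of $T'$ of length less than $t$ lift to $E$. At distance $t$ they end on a smooth hypersurface, which therefore supports $\gamma$, and whose shape operator is $A_\epsilon=(Y+\epsilon)^{-1}-m$.

As $\epsilon\to0$, $\Theta(A_\epsilon/\phi)$ tends to $\omega(y)$. The limit of $\Theta((A_\epsilon+\eta)/\phi)$ is either strictly smaller or zero. The remaining assertions follow. □

We call $E$ a **subsolution** if almost every free ray is admissible. Since the flow of $\nabla d$ is locally bi-Lipschitz, this holds if and only if $\omega\leq\alpha$ almost everywhere in $F$. By the hypothesis on $N$, $(E_0,d_0)$ is a subsolution.

## 5 - Convex Charts.

Let $E$ be a generalised end, let $U\subseteq E$ be a connected set lying over a small ball, and let $e$ be a continuous vector field on this ball. A unit vector $v$ at a point of $U$ is an **escape direction** if
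$$\langle v,\nabla d\rangle\geq0,\qquad\langle v,e\rangle\geq0.$$
By convexity, $d$ is non-decreasing along the geodesic defined by $v$.

**Lemma 5.1**

*(i) The escape directions at all points of $U$ form a connected set.*

*(ii) Every closed hemisphere at a point of $U$ contains an escape direction. In particular, two points of $U$ with the same image in $M$ have a common escape direction.*

**Proof:** Since $n\geq2$, the intersection of two closed hemispheres of $S^n$ is non-empty and connected. The projection of the set of escape directions onto $U$ is thus a closed surjection with connected fibres, which proves (i). Three homogeneous linear inequalities in at least three variables have a non-zero solution, which proves (ii). □

**Lemma 5.2**

*Suppose that a free ray $\gamma$ with foot $x$ is supported by a strictly convex hypersurface $T$. For small $\rho$, let $U$ be the component of $I^{-1}(B_\rho(x))$ in which $\gamma$ begins. Then $I$ maps $U$ bijectively onto $B_\rho(x)\setminus K$, where $K$ is a convex set containing $x$. Moreover, $\delta$ has a positive lower bound on $U$, and $d=d_K$ over $B_{\rho/2}(x)$.*

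**Proof:** Extend $e=\gamma'(0)$ by radial parallel transport. Let $O$ be the outer side of $T$ in $B_{2r}(x)$, and let $\sigma:O\to E$ be its lift. Choose $r$ so small that $\delta>2r$ on $\sigma(O)$, and that $\exp_x(rv)\in O$ for every unit vector $v$ with $\langle v,e\rangle\geq0$. By compactness, the latter remains true at all points of $B_\rho(x)$ when $\rho<r$ is small.

Call an escape direction *good* if its geodesic exists in $E$ up to time $r$ and ends in $\sigma(O)$. This condition is open. It is also closed, by (3.1), since $\delta>r$ and $d$ is non-decreasing along good geodesics. The direction of $\gamma$ is good, so by Lemma 5.1(i) all escape directions are good. In particular, $\delta>r$ and $d$ is bounded on $U$.

If $y,y'\in U$ have the same image, follow a common escape direction. The two geodesics project to the same geodesic of $M$ and end at the same point of $\sigma(O)$. Hence $y=y'$.

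Set $K=B_\rho(x)\setminus I(U)$, regard $d$ as a function on $I(U)$, and extend it by zero to $K$. By (3.1) the extension is continuous, hence convex and $1$-Lipschitz. Its zero set $K$ is thus convex and contains $x$, and $d\leq d_K$. Over $B_{\rho/2}(x)$, following rays backwards shows that $d\geq d_K$. □

The same argument works at points of $N$.

**Lemma 5.3**

*Let $p\in N$ satisfy $d(p)=0$, and let $K^0$ be a chart at $p$. For small $\rho$, let $U$ be the union of the components of $W\cap I^{-1}(B_\rho(p))$ which meet $N_p$. Then $U\cap\partial W\subseteq N_p$, and $I$ maps $U$ bijectively onto $(K^0\cap B_\rho(p))\setminus K$, where $K$ is a convex subset of $K^0$ containing $p$. Over $B_{\rho/2}(p)$, $d=d_K$ on $U$.*

**Proof:** Take $e$ and $N_p\subseteq B_r(p)$ as in $(*)$, with $r$ small, and extend $e$ as before. Choose $\rho<r$ so small that no geodesic of length at most $3r$ leaving $B_\rho(p)$ with $\langle v,e\rangle\geq0$ meets the frontier of $N_p$ in $N$.

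Call an escape direction *good* if its geodesic leaves $W$ through $N_p$ before time $3r$. It then leaves by time $2r$. Until it leaves, the geodesic stays in a compact subset of $W$, by (E3). Since $\partial W$ is strictly convex, the time and point of exit vary continuously. By our choice of $\rho$, goodness is therefore open and closed.

At any $q\in U\cap\partial W$, Lemma 5.1(ii) gives an escape direction in a supporting half-space of $N$, and its geodesic leaves $W$ at $q$. Taking $q\in N_p$, we see that each component of $U$ has a good direction, so that all escape directions are good. Taking $q$ arbitrary then gives $U\cap\partial W\subseteq N_p$.

If $v$ is orthogonal to $\nabla d$ and $e$, then both $v$ and $-v$ are good. Every point of $I(U)$ thus lies between two points of $N_p$, and so $I(U)\subseteq K^0$. If $y,y'\in U$ have the same image, follow a common escape direction. Both geodesics leave $W$ at the point of $N_p$ where their projection leaves $K^0$. Hence $y=y'$.

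By Proposition 3.1(iii), $I(U)$ is relatively open in $K^0\cap B_\rho(p)$. We define $K$ to be its complement, and conclude as in Lemma 5.2, using (E3) and Proposition 3.1(ii). □

The **sheet** at $p$ is the union of $U$ with the part of $E_0$ which lies outside $N_p$ in the chart, over $B_\rho(p)$. It is open and closed in $I^{-1}(B_\rho(p))$, and $I$ embeds it.

**Proposition 5.4**

*If $E$ is a subsolution and $p\in\partial N$, then $K$ has non-empty interior.*

**Proof:** $K$ contains $S=(\partial K^0\setminus N_p)\cap B_\rho(p)$. This set is open in $\partial K^0$ and, by invariance of domain, accumulates at $p$.

Suppose that $K\subseteq\partial K^0$. Near a point of $S$ close to $p$, the sheet is then the interior of $K^0$. The rays there are free, since short paths cannot reach $E_0$, and their feet lie on $\partial K^0$. If $T$ supports such a ray, then the outer side of $T$ lies in the interior of $K^0$. A positive principal curvature of $T$ would place the foot between two interior points of $K^0$, which is impossible. We thus have an open set of inadmissible rays, a contradiction.

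$K$ therefore contains an interior point of $K^0$, and the cone from this point over $S$ has non-empty interior. □

Near $p$, both $\partial K$ and $\partial K^0$ are now Lipschitz radial graphs about an interior point of $K$. They coincide over $S$ and $\partial N$, and $U$ is the region between them. Let $\hat N_p$ be the radial projection onto $\partial K$ of a small open neighbourhood of $p$ in $N$.

**Corollary 5.5**

*The half-geodesics normal to $K$ at points of $\hat N_p\setminus\partial N$ are free rays, and form an open subset of $P$. Finitely many of these subsets contain all free rays for which $\delta(\gamma)$ is small enough. Every ray which meets $W$ and is not free is normal to some such $K$ at a point of $\partial N$.*

**Proof:** Near a point of $\hat N_p\setminus\partial N$, the sheet is the whole complement of $K$. There $\delta$ has a positive lower bound, and $d$ tends to zero on $K$, so that $d=d_K$ as before. This proves the first assertion.

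If $\delta(\gamma)$ is small, a short path joins the beginning of $\gamma$ to a point of $E_0$ where $\lambda$ and $d_0\leq d$ are small. Thus $\gamma$ begins in one of finitely many sheets at points $p\in\partial N$, and has its foot in $\hat N_p$. If this foot lies on $\partial N$, short radial segments join $\gamma$ to points where $\lambda$ is arbitrarily small, and $\gamma$ is not free. Since $d=d_K$ on $U$ near $p$, the remaining assertions follow. □

## 6 - The Perron Method.

We write $E\leq E'$ if $E$ is an open subset of $E'$, compatibly with $I$ and $E_0$, and $d\leq d'$ on $E$. In this case $\delta'\leq\delta$. By (E2) and (E3), the extension of $d$ by zero to $E'$ is continuous, hence $1$-Lipschitz. Thus $d'-d$ is non-decreasing along the rays of $E'$, and so
$$\sup_{W'}(d'-d)\leq\max_N(d'-d).\tag{6.1}$$

**Proposition 6.1**

*There is a subsolution $E$ which is maximal, in the sense that every subsolution $E'\geq E$ has the same underlying manifold.*

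**Proof:** Starting from $E_0$, choose subsolutions $E_{k+1}\geq E_k$ such that $\max_N(d_{k+1}-d_k)$ is at least half its supremum over all possible choices. Let $E=\bigcup E_k$ and $d=\lim d_k$. By Proposition 3.1, the convergence is uniform on $N$ and locally $C^1$ on $E$. By (6.1), it is uniform on $W$, and $d\leq\max\lambda$ there.

Conditions (E1) and (E2) pass to the limit. For (E3), observe that $W\cap\{d\geq a\}$ lies in $W_k\cap\{d_k\geq a/2\}$ for large $k$. A sequence in $\{\lambda\geq a\}$ with $a\leq d\leq1/a$ subconverges either in $E_0$, or to a point of $N$ where $d\geq a$, and such a point lies in $W_k$.

Each compact subset of $F$ lies in $F_k$ for large $k$. The Hessians of $d_k$ converge weakly there, while the coefficients in (4.3) converge uniformly. Since (4.3) is a convex condition, it passes to the limit, and $E$ is a subsolution.

Finally, if $E'\geq E$, then $\max_N(d'-d)\leq2\max_N(d_{k+1}-d_k)$ for all $k$. Thus $d'=d$ on $N$. By (6.1), $d>0$ on $W'$, and so $W'\subseteq E$. □

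**Proposition 6.2**

*The maximal subsolution satisfies $\omega=\alpha$ almost everywhere in $F$.*

**Proof:** Suppose not. By Lemma 4.2, some free ray, with foot $x$, is supported by a hypersurface $T$ with $\Theta(A/\phi)<\alpha$. Let $K\subseteq B_\rho(x)$ be given by Lemma 5.2, and replace it by its closure. It lies on the inner side of $T$. It is not reduced to $\{x\}$, since the rays leaving $x$ would then form a compact component of $P$. We will cut a cap off $K$.

For small $\epsilon$ and $\rho$, the function
$$\psi=d_T+d_T^2-\epsilon\operatorname{dist}(x,\cdot)^2$$
is convex on $B_\rho(x)$ and negative on $K\setminus\{x\}$, and the shape operator of its level set through each point $z$ lies in $\mathcal C_z$. For small $s>0$, set $K'=K\cap\{\psi\leq-s\}$. Then $K\cap\{\psi\geq-s\}\subseteq B_{\rho/4}(x)$, and $\psi<-s$ somewhere on $K$.

Let $V\subseteq\tilde M$ be the set of points whose nearest point in $K$ lies in $B_{\rho/2}(x)$. Following rays embeds $V\setminus K$ in $E$ as an open set on which $d=d_K$. Define $E'$ by gluing $V\setminus K'$ to $E$ along this set. Let $d'=d_{K'}$ on $V\setminus K'$, and let $d'=d$ elsewhere.

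The functions $d_K$ and $d_{K'}$ agree wherever the nearest point of $K$ lies in $K'$. Hence $d'$ is well-defined and convex, $|\nabla d'|=1$, and (E1) and (E3) hold. Since $d'$ is $1$-Lipschitz and equals $d$ near $\partial N$, we have $d\leq d'\leq d_0+\lambda$ on $E_0$. Along each new ray, $d_0$ is convex and starts from zero, so (E2) holds as well.

It remains to show that, for a suitable $s$, almost every new ray is admissible. Such a ray leaves a point $z\in K'$ with $\psi(z)=-s$. The normal cone of $K'$ at $z$ is the sum of those of $K$ and $\{\psi\leq-s\}$, so its direction is
$$\nu=\mu_1\nu_1+\mu_2\nu_2,\qquad\mu_1,\mu_2\geq0,\qquad\mu_1+\mu_2\geq1.$$
Here $\nu_2=\nabla\psi/|\nabla\psi|$, and $\nu_1$ is the direction of a ray $\gamma_1$ of $E$ with foot $z$. If $\mu_1=0$, the level set $T_2$ of $\psi$ shows that the new ray is admissible.

Suppose next that $\gamma_1$ is admissible, and let $T_1$ support it, with $A_1+\eta\in\mathcal C_z$. The functions $\psi_j=d_{T_j}+Ld_{T_j}^2$ are non-positive on $K'$ near $z$, and have Hessians $H_j=A_j\oplus2L$ at $z$. For large $L$, interlacing of eigenvalues shows that the restrictions of $H_1+\eta$ and $H_2$ to $\nu^\perp$ lie in $\mathcal C_z$. The hypersurface $\{\mu_1\psi_1+\mu_2\psi_2=0\}$ supports the new ray, and its shape operator is
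$$A=(\mu_1H_1+\mu_2H_2)|_{\nu^\perp}.$$
Since $\mathcal C_z$ is convex and stable under multiplication by scalars greater than $1$, $A+\mu_1\eta\in\mathcal C_z$. The new ray is thus admissible.

Finally, the inadmissible rays $\gamma_1$ form a null set $\mathcal B\subseteq P$. The map
$$(\gamma_1,\mu_1,\mu_2)\mapsto\big(\exp_z(\mu_1\nu_1+\mu_2\nu_2),\,-\psi(z)\big)\in\tilde M\times\mathbb R$$
is locally Lipschitz between manifolds of dimension $n+2$, so the image of $\mathcal B\times\mathbb R^2$ is null. By Fubini's theorem, for almost every $s$ the remaining new rays fill a null set. For such $s$, $E'$ is a subsolution strictly larger than $E$, a contradiction. □

## 7 - Regularity.

From now on, $E$ is the maximal subsolution.

**Proposition 7.1**

*$P$ is a smooth manifold, and the foot map $P\to M$ is smooth. Wherever this map is an immersion, its image is strictly convex and satisfies $R_\theta=\phi$.*

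**Proof:** For almost every $t$, $\Theta(\Lambda)=\beta$ almost everywhere on $F\cap\{d=t\}$. Write this level set locally as the graph of a $C^{1,1}$ function $w$, with $\{d\leq t\}$ above it. Then $\Lambda$ is a strictly increasing affine function of $D^2w$. Its coefficients, as well as $\beta$, are smooth functions of the $1$-jet of $w$, hence Lipschitz functions of position.

For a trace-free symmetric matrix $Q$, let $Q_\beta$ be the unique matrix of the form $Q+s$ with $\Theta(Q_\beta)=\beta$. It depends smoothly on $Q$ and $\beta$. Lemma 2.1 and (2.1) give
$$\operatorname{Tr}\big[(1+Q_\beta^2)^{-1}(\Lambda-Q_\beta)\big]\geq0,$$
with equality when $Q$ is the trace-free part of $\Lambda$. Since $\Lambda$ is bounded, the infimum of this expression over a suitable compact set of $Q$ vanishes. By Theorem 2.2, $w\in C^{2,\epsilon}$, and by Schauder theory $w$ is smooth.

These level sets give smooth charts of $P$. By (4.2), the foot map is an immersion exactly where $Y>0$. Its shape operator there satisfies $\Theta(A/\phi)=\alpha$, by Lemma 4.1. □

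**Proposition 7.2**

*The open set $P_+\subseteq P$ on which the foot map is an immersion is also closed.*

**Proof:** Otherwise, there is an arbitrarily small coordinate ball $D\subseteq P_+$ with a boundary point $\gamma_0\notin P_+$. Let $\kappa$ be the greatest principal curvature of the foot map. The smooth field $Y\geq0$ has a kernel at $\gamma_0$, so its least eigenvalue is $O(\operatorname{dist}(\cdot,\gamma_0)^2)$. Since $Y=(A+m)^{-1}$ and $A>0$, $\kappa$ is large on $D$, and
$$\kappa^{-3/4}\leq C\operatorname{dist}(\cdot,\gamma_0)^{3/2}.\tag{7.1}$$
Here and below, constants are uniform over $D$.

Let $h$ be the second fundamental form of the foot map, and let $a=h/\phi$. At a given point, take an orthonormal basis $(e_j)$ of principal directions, with curvatures $\kappa_j$ and $\kappa_1=\kappa$. Set $a_j=\kappa_j/\phi$ and $f_j=(1+a_j^2)^{-1}$, and define
$$\mathcal L=\sum_jf_j\nabla_j\nabla_j,$$
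where $\nabla$ is the Levi-Civita connection of the induced metric. The quantities $f_j$, $f_j\kappa_j$ and $f_j\kappa_j^2$ are bounded. Differentiating $\Theta(a)=\alpha$ and using (2.1), we obtain
$$\sum_jf_ja_{jj;k}=0,\qquad\sum_jf_ja_{jj;11}\geq2f_1a_1\sum_jf_ja_{j1;1}^2.\tag{7.2}$$

*Step 1: $\mathcal L$ is uniformly elliptic on $D$, with bounded coefficients.* Its symbol is dual to the metric $|J(0)|^2+\phi^{-2}|J'(0)|^2$, which is smooth and positive definite on all of $P$. The foot $x$ and the initial direction $\nu$ define an immersion $P\to TM$, so we may take $n$ of their components as coordinates. It then suffices to bound $\mathcal Lx$ and $\mathcal L\nu$. Up to bounded terms, these are $-\sum f_j\kappa_j\nu$ and $\sum f_jh_{jk;j}e_k$. The first is bounded. The second is bounded by the Codazzi equation, since (7.2) gives $\sum_jf_jh_{jj;k}=\phi_k\sum_jf_ja_j$.

*Step 2: $\mathcal L\kappa^{-3/4}\leq C\kappa^{-3/4}$ in the barrier sense.* Extend $e_1$ by radial parallel transport. The function $u=h(e_1,e_1)$ touches $\kappa$ from below at the given point. The Gauss and Codazzi equations give
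$$h_{11;jj}=h_{jj;11}+\kappa^2\kappa_j-\kappa\kappa_j^2+O(\kappa).$$
Since $h=\phi a$ and $\phi_{;11}=O(\kappa)$, it follows from (7.2) that
$$\mathcal Lu\geq2\phi f_1a_1\sum_jf_ja_{j1;1}^2-C\kappa.$$
Set $G^2=\sum f_ju_j^2$. By the Codazzi equation, $\phi a_{j1;1}=u_j-\phi_1a_1\delta_{j1}+O(1)$, and $\sqrt{f_1}\,a_1\leq1$. Since $\kappa$ is large, we obtain
$$\mathcal Lu\geq\frac{2\kappa}{\phi^2+\kappa^2}(G-C)_+^2-C\kappa\geq\frac{7G^2}{4\kappa}-C\kappa.$$
Consequently
$$\mathcal Lu^{-3/4}=-\frac34\kappa^{-7/4}\Big(\mathcal Lu-\frac{7G^2}{4\kappa}\Big)\leq Cu^{-3/4},$$
and $u^{-3/4}$ touches $\kappa^{-3/4}$ from above.

Hopf's lemma is proved by comparison with a smooth function, so it applies to supersolutions in this sense. It shows that $\kappa^{-3/4}$ grows at least linearly along the inward radius of $D$ at $\gamma_0$. This contradicts (7.1). □

## 8 - The Plateau Problem.

**Proof of Theorem 1.1:** By Lemma 3.2 and Corollary 5.5, each component of $P$ contains a ray with foot in some $\hat N_p\setminus\partial N$. The unit normals of a convex body over a connected open subset of its boundary form a connected set. The feet of this component therefore cover an open subset of $\hat N_p$, which has positive $n$-dimensional measure. By the area formula, the component meets $P_+$, and Proposition 7.2 gives $P_+=P$.

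The foot map is thus a smooth, locally strictly convex immersion with $R_\theta=\phi$. Over $\hat N_p\setminus\partial N$ it is proper with connected fibres, and hence a homeomorphism. We may therefore use the graphs $\hat N_p$ to attach $\partial N$ to $P$. They are compatible, and separate distinct points of $\partial N$, because short radial segments join $\hat N_p$ to $N_p$ inside the sheet at $p$, and this sheet meets $N$ only along $N_p$.

By Corollary 5.5, $\hat N=P\cup\partial N$ is compact. It is locally convex, and is a Lipschitz graph near each boundary point. This proves (i) and (iii).

Let $\overline W=W\cup\hat N$. By Proposition 3.1(ii) and Corollary 5.5, every point of $W$ lies on a half-geodesic normal to $\hat N$, at distance $d$ from it. Thus $\overline W$ lies in the end of $\hat N$, and it is compact by (E3). It is semi-convex, being the zero set of the convex function $d_0$.

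If $q\in N^\circ$ and $d(q)=0$, then the normal half-geodesics of $N$ at $q$ are free rays, so that $q\in\hat N$. Proposition 3.1(iii) and Lemma 5.3 now show that, near every point of $N$, $\overline W$ is the region between $N$ and $\hat N$ in a chart. Its outer boundary is therefore $N$, which proves (ii).

For $s\geq0$, let $N_s$ be the outer boundary of $\overline W\cap\{d\leq s\}$. Then $N_0=\hat N$, and $N_s=N$ for $s\geq\max\lambda$. Locally, $N_s$ lies on the boundary of the convex body $K^0\cap\{d\leq s\}$. Here $d$ is extended by zero inside $\hat N$, and $K^0$ is omitted away from $N$. It remains to parametrise these hypersurfaces continuously.

Each $z\in\overline W$ has a neighbourhood, and a point $o$ in its chart, such that a fixed ball about $o$ lies in all those bodies whose boundaries meet the neighbourhood. For $z\in\hat N$, take $o$ strictly inside $\hat N$. For $z\in W$, take $o$ in the interior of $W$ with $d(o)<d(z)$. The vector field pointing towards $o$ then points strictly into all these bodies, uniformly.

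Combining finitely many such fields with smooth, non-negative cut-off functions gives a field on $\overline W$ with the same property. Along it, $d$ decreases at a definite rate in $W$. Its flow lines therefore run from $N$ to $\hat N$, fill $\overline W$, and cross each $N_s$ transversally, exactly once.

For $q\in N$, let $\iota_s(q)$ be the point where the flow line of $q$ crosses $N_s$. The maps $\iota_s:N\to N_s$ are homeomorphisms which depend continuously on $s$ and fix $\partial N$. This proves (iv). □

## 9 - Bibliography.

[1] Caffarelli L., Cabré X., *Fully nonlinear elliptic equations*, Amer. Math. Soc. Colloq. Publ. **43** (1995)

[2] Caffarelli L., Guan P., Ma X.-N., A constant rank theorem for solutions of fully nonlinear elliptic equations, *Comm. Pure Appl. Math.* **60** (2007), 1769–1791

[3] Chen J., Shankar R., Yuan Y., Regularity for convex viscosity solutions of special Lagrangian equation, arXiv:1911.05452

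[4] Clarke A., Smith G., The Perron method and the non-linear Plateau problem, arXiv:0912.2892

[5] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, Springer, Berlin (2001)

[6] Guan B., Spruck J., The existence of hypersurfaces of constant Gauss curvature with prescribed boundary, *J. Differential Geom.* **62** (2002), 259–287

[7] van Heijenoort J., On locally convex manifolds, *Comm. Pure Appl. Math.* **5** (1952), 223–242

[8] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.* **141** (2000), 239–297

[9] Lions P.-L., A remark on Bony maximum principle, *Proc. Amer. Math. Soc.* **88** (1983), 503–508

[10] Qiu G., Tao G., Some counterexamples for the special Lagrangian curvature equation, arXiv:2607.23592

[11] Qiu G., Zhou X., A priori interior estimates for special Lagrangian curvature equations, arXiv:2407.15159

[12] Smith G., The non-linear Plateau problem in non-positively curved manifolds, *Trans. Amer. Math. Soc.* **365** (2013), 1109–1124, arXiv:1004.0374

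[13] Smith G., Special Lagrangian curvature, *Math. Ann.* **355** (2013), 57–95

[14] Smith G., The non-linear Dirichlet problem in Hadamard manifolds, arXiv:0908.3590

[15] Smith G., Compactness for immersions of prescribed Gaussian curvature II - geometric aspects, arXiv:1002.2982

[16] Smith G., The Plateau problem for convex curvature functions, *Ann. Inst. Fourier* **70** (2020), 1–66

[17] Trudinger N. S., Wang X.-J., On locally convex hypersurfaces with boundary, *J. Reine Angew. Math.* **551** (2002), 11–32

[18] Yuan Y., Global solutions to special Lagrangian equations, *Proc. Amer. Math. Soc.* **134** (2006), 1355–1358
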